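\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[left=3.5cm,right=3.5cm,top=3cm,bottom=3.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Question}[thm]{Question}
\newtheorem{probintro}{Problem}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{deftn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Opp}{\operatorname{Opp}}
\newcommand{\thk}{\operatorname{th}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}

\title{\Large{\bf APARTMENTS OPPOSITE A CHAMBER IN FINITE SPHERICAL BUILDINGS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
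\maketitle

\begin{abstract}
Let $\Delta$ be a finite thick spherical building. Schesler proved that the complex opposite a chamber of $\Delta$ contains an apartment, provided that $\Delta$ is chamber transitive and thick enough. We determine how much thickness is needed. It suffices that every panel contain more than $h$ chambers, where $h$ is the Coxeter number. No transitivity is required, and the bound is optimal. We also find the exact threshold for the linear, symplectic and unitary buildings, and for the orthogonal buildings in characteristic two. For the orthogonal buildings in odd characteristic we locate it up to a factor of two. In particular, the flag variety of a split group over $\F_q$ has a rational point with no vanishing generalized Pl\"ucker coordinate whenever $q \geq h$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Delta$ be a thick spherical building with Weyl group $W$ and let $C$ be one of its chambers. The chambers opposite $C$ span a subcomplex $\Opp(C)$, which plays the role of the big Bruhat cell. Its topology is central to Abramenko's work \cite{Abr} on finiteness properties of groups acting on twin buildings. The simplest top-dimensional cycles of $\Delta$ are its apartments, and one would like to know when $\Opp(C)$ contains one of them.

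This question has come up in two unrelated contexts. Schreve \cite{Schreve} needs cycles in $\Opp(C)$ in order to bound the action dimension of lattices in Euclidean buildings. He finds an apartment in some $\Opp(C)$ when $\Delta$ has infinite thickness \cite[Lemma 4.12]{Schreve}, and he points out that the finite case is less clear. Schesler \cite{Schesler} needs such apartments in his computation of the $\Sigma$-invariants of $S$-arithmetic Borel groups. He proves that they exist if $\Delta$ is thick enough and its automorphism group is transitive on chambers. A direct general position argument, recalled in Remark~\ref{rkgeneral}, asks for more than $|W|$ chambers on each panel. This number grows at least exponentially with the rank.

For the building of a split group $G$ over a field $K$, the question has an algebraic form. A chamber is opposite all chambers of the standard apartment exactly when the corresponding point of $G/B$ has all its generalized Pl\"ucker coordinates non-zero. In the language of Gelfand-Serganova \cite{GS} (see also \cite{BGW}), one is asking whether the uniform Coxeter matroid $W$ is representable over $K$. In type $A$, such a point is a complete flag of MDS codes.

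We say that $\Delta$ has \textit{Property (O)} if $\Opp(C)$ contains an apartment for every chamber $C$. We write $\thk(\Delta)$ for the smallest number of chambers on a panel.

\begin{probintro} \label{prob}
How large must $\thk(\Delta)$ be for a finite spherical building $\Delta$ to have Property (O)?
\end{probintro}

Let $h$ denote the largest Coxeter number of an irreducible factor of $W$. Our answer is the following.

\begin{thmintro} \label{thm1}
Every finite thick spherical building with $\thk(\Delta) > h$ has Property (O). For every prime power $q$, the building of $SL_{q+1}(\F_q)$ satisfies $\thk(\Delta) = h$ and does not have Property (O).
\end{thmintro}

Thus the thickness required is linear in the rank. For the classical groups we obtain a finer statement.

\begin{thmintro} \label{thm2}
Let $\Delta$ be the building of a finite classical group, of rank $n \geq 2$.
\begin{enumerate}
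\item For $SL_{n+1}(q)$, Property (O) holds if and only if $q \geq n+1$.
\item For $Sp_{2n}(q)$, it holds if and only if $q \geq n$.
\item For $SU_{2n}(q)$ and $SU_{2n+1}(q)$, it holds if and only if $q^2 \geq n$.
\item For $\Omega^{+}_{2n}(q)$, $\Omega_{2n+1}(q)$ and $\Omega^{-}_{2n+2}(q)$ with $q$ even, it holds if and only if $q \geq n$.
\item For the same groups with $q$ odd, it holds if $q \geq 2n-1$ and fails if $q<n$.
\end{enumerate}
\end{thmintro}

The exceptional groups are handled by a criterion that does not depend on the type. It replaces one condition for each chamber of the apartment with one condition for each root.

\begin{thmintro} \label{thm3}
Let $\mathbf{G}$ be a semisimple group of adjoint type over $\F_q$, and let $\mathbf{T} \subset \mathbf{B}$ be a maximal torus and a Borel subgroup, both defined over $\F_q$. The building of $\mathbf{G}(\F_q)$ has Property (O) in each of the following cases.
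\begin{enumerate}
\item There is $t \in \mathbf{T}(\F_q)$ such that $\alpha(t) \neq 1$ for every root $\alpha$.
\item The group $\mathbf{G}$ is split, and there is a group homomorphism from the root lattice to $(\F_q,+)$ that vanishes on no root.
\end{enumerate}
\end{thmintro}

The proofs are short and several of their ingredients are classical. Part (1) of Theorem~\ref{thm2} is a restatement of elementary facts on Reed-Solomon codes \cite{RS}, included because the other parts depend on it. Proposition~\ref{propcox} carries over to arbitrary automorphisms Lusztig's observation \cite{Lus} that the Deligne-Lusztig variety of a Coxeter element lies in the big cell. Over $\mathbb{C}$, the flag used for part (2) of Theorem~\ref{thm3} is familiar from Kostant's solution of the Toda lattice \cite{Kos} and from the toric Hessenberg variety of De Mari-Procesi-Shayman \cite{DPS}. In rank two, where there may be no group at all, we use a count of Moore type. To our knowledge, Theorem~\ref{thm1} and parts (2)--(5) of Theorem~\ref{thm2} are new.

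We do not obtain the complete list of finite buildings with Property (O). Among irreducible buildings of rank at least three, we leave undecided the orthogonal ones with $q$ odd and $n \leq q < 2n-1$, apart from some small cases, as well as finitely many exceptional ones.

\bigskip

Section~\ref{remind} collects the facts on buildings that we use. In Section~\ref{residues} we pass to residues and derive all the necessary conditions. Section~\ref{classical} constructs the flags needed for Theorem~\ref{thm2}, and Section~\ref{regular} proves Theorem~\ref{thm3}. Section~\ref{ranktwo} treats generalized polygons and completes the proof of Theorem~\ref{thm1}. The undecided cases are discussed in Section~\ref{conclu}.

\section{Spherical buildings and opposition}
\label{remind}

The material of this section is standard and can be found in \cite{AB,Tits}.

\subsection{Weyl distance and projections}

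Let $W$ be a finite Coxeter group with simple reflections $s_1, \ldots , s_n$, length function $\ell$ and longest element $w_0$. We view a building of type $W$ as a set of chambers with a Weyl distance $\delta$. Apartments are the subsets isometric to $W$. Two chambers are \textit{opposite} if their distance is $w_0$. The following three properties will be used.

\begin{enumerate}
\item[(B1)] If $\delta(D,C) = w$ and $\delta(C,C') = s_i$, then $\delta(D,C') \in \{w, ws_i\}$. If moreover $\ell(ws_i) > \ell(w)$, then $\delta(D,C') = ws_i$.
\item[(B2)] Fix a chamber $C$ and a reduced word for $w$. Taking endpoints is a bijection from the galleries of that type starting at $C$ onto the set of chambers $D$ with $\delta(C,D)=w$.
\item[(B3)] Let $R$ be a residue of type $J$ and $C$ a chamber. Then $\delta(C,R)$ is a coset $wW_J$. There is a unique $P \in R$ such that $\delta(C,P)$ is the shortest element of this coset, and $\delta(C,D) = \delta(C,P)\delta(P,D)$ for all $D \in R$.
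\end{enumerate}

The chamber $P$ in (B3) is the \textit{projection} of $C$ on $R$.

\begin{deftn}
A chamber $C$ is \textit{opposite an apartment} $\Sigma$ if it is opposite every chamber of $\Sigma$.
\end{deftn}

Property (O) says that each chamber is opposite some apartment. When the automorphism group is transitive on chambers, it is enough to find a single such pair $(C,\Sigma)$. Apartments and opposition in a product of buildings are defined factor by factor, so a product has Property (O) if and only if all its factors do.

\begin{rk} \label{rkgeneral}
Assume $\thk(\Delta) > |W|$ and fix an apartment $\Sigma$. If $C$ is not opposite some $D \in \Sigma$, then $C$ is the projection of $D$ on one of its panels. That panel contains a chamber $C'$ which is not the projection of any chamber of $\Sigma$. Replacing $C$ with $C'$ increases the gallery distance to $D$ and does not decrease the distance to any other chamber of $\Sigma$. After finitely many steps one reaches a chamber opposite $\Sigma$.
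\end{rk}

\subsection{Finite buildings of higher rank}

\begin{thm}[{\cite[Chapter 11]{Tits}}] \label{thmTits}
A finite thick irreducible building of rank $n \geq 3$ is the building of $\mathbf{G}(\F_q)$ for an absolutely simple adjoint group $\mathbf{G}$ over a finite field $\F_q$.
\end{thm}

The possibilities are listed below. The integer $h$ is the Coxeter number of the Weyl group of the building.
$$
\begin{array}{c|cccccccc}
 \mathbf{G} & A_n & B_n, C_n & D_n & {}^2A_{2n-1}, {}^2D_{n+1} & {}^2A_{2n} & F_4, E_6, {}^2E_6 & E_7 & E_8 \\ \hline
 h & n+1 & 2n & 2n-2 & 2n & 2n & 12 & 18 & 30 \\
 \thk - 1 & q & q & q & q & q^2 & q & q & q
\end{array}
$$

\section{Residues and necessary conditions}
\label{residues}

All our obstructions come from type $A$. We treat that case first and then transfer it to the other types.

\begin{prop} \label{propA}
Let $K$ be a finite field and $m \geq 2$. The building of complete flags in $K^m$ contains a chamber opposite an apartment if and only if $|K| \geq m$.
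\end{prop}

\begin{proof}
An apartment consists of the coordinate flags for some basis. Let $\phi_1, \ldots, \phi_m$ be the coordinates in this basis. A flag $F_1 \subset \cdots \subset F_m = K^m$ is opposite the apartment if and only if, for every $k$, any $k$ of the forms $\phi_i$ are linearly independent on $F_k$.

Assume this holds, and write $F_1 = Kv$ and $F_2 = Kv \oplus Kv'$. The case $k=1$ gives $\phi_i(v) \neq 0$ for all $i$. The case $k=2$ shows that the $m$ ratios $\phi_i(v')/\phi_i(v)$ are distinct. Hence $|K| \geq m$.

Conversely, choose distinct $a_1, \ldots , a_m \in K$ and let
$$ F_k := \{ (f(a_1), \ldots , f(a_m)) \mid f \in K[X], \ \deg f < k \} . $$
The condition holds because a non-zero polynomial of degree less than $k$ cannot have $k$ roots.
\end{proof}

\begin{lem} \label{lemres}
Let $C$ be opposite an apartment $\Sigma$ and let $R$ be a residue that meets $\Sigma$. In the building $R$, the projection of $C$ is opposite the apartment $\Sigma \cap R$.
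\end{lem}

\begin{proof}
Let $J$ be the type of $R$, let $w_J$ be the longest element of $W_J$, and let $P$ be the projection of $C$. Since $R$ meets $\Sigma$, the coset $\delta(C,R)$ is $w_0W_J$. Its shortest element is $w_0w_J$. For $D \in \Sigma \cap R$, Property (B3) gives $w_0 = w_0w_J \, \delta(P,D)$, so that $\delta(P,D) = w_J$.
\end{proof}

\begin{cor} \label{cornec}
Assume that, for some $J$, the residues of type $J$ in $\Delta$ are isomorphic to the building of complete flags in $K^m$. If $\Delta$ has Property (O), then $|K| \geq m$.
\end{cor}

\begin{proof}
Every apartment meets a residue of type $J$. Apply Lemma~\ref{lemres} and then Proposition~\ref{propA}.
\end{proof}

\section{Evaluation flags in classical types}
\label{classical}

Here we prove Theorem~\ref{thm2}. The task is to embed a space of polynomials as a totally singular subspace, in such a way that the coordinates of a hyperbolic frame become evaluations.

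\subsection{Polar spaces}

Let $V$ be a vector space over a finite field $K$, endowed with a non-degenerate alternating, hermitian or quadratic form of Witt index $n \geq 2$. We have $K = \F_{q^2}$ in the hermitian case and $K = \F_q$ otherwise. Let $\langle \cdot , \cdot \rangle$ be the associated sesquilinear form. In the first two cases, \textit{totally singular} means totally isotropic. Write
$$ V = (Ke_1 \oplus Ke_{-1}) \perp \cdots \perp (Ke_n \oplus Ke_{-n}) \perp V_0 , $$
where the $e_j$ are singular, $\langle e_i , e_{-i} \rangle = 1$ for $i>0$, and $V_0$ is anisotropic. Let $\phi_j(v)$ be the coordinate of $v$ along $e_j$, so that $\langle v , e_{-j} \rangle = \pm \phi_j(v)$. A subset $J$ of $\{ \pm 1, \ldots , \pm n \}$ is \textit{admissible} if it contains no pair $\{ j , -j \}$.

Set $n' := n-1$ if the form is quadratic and $V_0 = 0$ (type $D_n$), and $n' := n$ otherwise. The chambers of the building are the flags $F_1 \subset \cdots \subset F_{n'}$ of totally singular subspaces with $\dim F_k = k$. In type $D_n$, the space $F_{n-1}$ determines the two maximal totally singular subspaces containing it. Two chambers $F, F'$ are opposite if and only if $F_k \cap (F'_k)^{\perp} = 0$ for all $k \leq n'$. The standard apartment $\Sigma$ consists of the flags whose members are spanned by vectors $e_j$, with $j$ running over an admissible set. Therefore $F$ is opposite $\Sigma$ if and only if
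\begin{equation} \label{eqadm}
 F_k \cap \bigcap_{j \in J} \ker \phi_j = 0 \quad \text{for all $k \leq n'$ and all admissible $J$ with $|J| = k$.}
\end{equation}
We write $K[X]_{<k}$ for the space of polynomials of degree less than $k$.

\begin{lem} \label{lemeval}
Let $\iota : K[X]_{<n'} \rightarrow V$ be a linear map with totally singular image. Assume there are $c_j \in K^{\times}$ and $a_j \in K$, for $j \in \{\pm 1, \ldots , \pm n\}$, such that
$$ \phi_j(\iota(f)) = c_j f(a_j) \ \text{ for all $f$}, \qquad a_j \neq a_l \ \text{ whenever } |j| \neq |l| . $$
Then the spaces $F_k := \iota(K[X]_{<k})$ form a chamber opposite $\Sigma$.
\end{lem}

\begin{proof}
If $J$ is admissible and $|J|=k$, the points $a_j$, $j \in J$, are distinct. A polynomial of degree less than $k$ vanishing at all of them is zero. For $k=n'$ this shows that $\iota$ is injective, and for general $k$ it gives~\eqref{eqadm}.
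\end{proof}

We call a chamber obtained in this way an \textit{evaluation flag}.

\subsection{Construction of the flags}

\begin{prop} \label{propSpU}
If the form is alternating or hermitian and $|K| \geq n$, there is an evaluation flag.
\end{prop}

\begin{proof}
In the alternating case let $c := 1$. In the hermitian case let $c$ be a non-zero element of $\F_{q^2}$ with $c + c^q = 0$. The vectors $e_i + ce_{-i}$, $1 \leq i \leq n$, are then isotropic and pairwise orthogonal. Choose distinct $a_1, \ldots , a_n \in K$. The map
$$ \iota(f) := \sum_{i=1}^{n} f(a_i)(e_i + c e_{-i}) $$
satisfies the hypotheses of Lemma~\ref{lemeval} with $a_{-i} := a_i$.
\end{proof}

\begin{prop} \label{propO}
If the form is quadratic and $K$ contains at least $n$ distinct squares (zero included), there is an evaluation flag.
\end{prop}

\begin{proof}
Let $Q$ denote the quadratic form. If $v_0$ is the component of $v$ in $V_0$, then $Q(v) = \sum_{i=1}^{n} \phi_i(v)\phi_{-i}(v) + Q(v_0)$. Choose $a_1, \ldots , a_n \in K$ with distinct squares and set
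$$ a_{-i} := -a_i , \qquad d_i := \prod_{\substack{1 \leq l \leq n \\ l \neq i}} (a_i^2 - a_l^2)^{-1} . $$
Then $a_j \neq a_l$ whenever $|j| \neq |l|$.

Let $f \in K[X]_{<n}$ and let $f_{n-1}$ be its coefficient of $X^{n-1}$. We have $f(X)f(-X) = g(X^2)$ for a polynomial $g$ of degree less than $n$, whose coefficient in degree $n-1$ is $(-1)^{n-1}f_{n-1}^2$. This also holds in characteristic two. Lagrange interpolation of $g$ at $a_1^2, \ldots , a_n^2$ gives
\begin{equation} \label{eqlagrange}
 \sum_{i=1}^{n} d_i f(a_i)f(-a_i) = (-1)^{n-1} f_{n-1}^2 .
\end{equation}
If $V_0 \neq 0$, choose a non-zero $z \in V_0$ and set $\kappa := (-1)^nQ(z)$, which is non-zero. If $V_0 = 0$, set $z := 0$ and $\kappa := 1$. For $f \in K[X]_{<n'}$ define
$$ \iota(f) := \sum_{i=1}^{n} \big( f(a_i)e_i + \kappa d_i f(-a_i)e_{-i} \big) + f_{n-1}z . $$
By~\eqref{eqlagrange} we have
$$ Q(\iota(f)) = \big( (-1)^{n-1}\kappa + Q(z) \big) f_{n-1}^2 . $$
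If $V_0 \neq 0$ the first factor vanishes. If $V_0 = 0$ then $n' = n-1$, so $f_{n-1} = 0$. Hence the image of $\iota$ is totally singular and Lemma~\ref{lemeval} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
These buildings are chamber transitive, so one pair $(C,\Sigma)$ suffices. Part (1) is Proposition~\ref{propA}. In the other cases, the residue of a maximal totally singular subspace is the building of complete flags in $K^n$. By Corollary~\ref{cornec}, the condition $|K| \geq n$ is necessary. Proposition~\ref{propSpU} shows that it is sufficient in parts (2) and (3). The field $\F_q$ contains $q$ squares if $q$ is even and $(q+1)/2$ squares if $q$ is odd. Thus Proposition~\ref{propO} gives the sufficient conditions in parts (4) and (5).
\end{proof}

\section{Regular elements and Coxeter displacement}
\label{regular}

We now prove Theorem~\ref{thm3}. The starting point is a criterion for opposition which is valid in any spherical building.

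\begin{prop} \label{propcox}
Let $\sigma$ be a type-preserving automorphism of $\Delta$ and let $C$ be a chamber with $\delta(C,\sigma C) = s_1 s_2 \cdots s_n$. Then $C$ is opposite every chamber fixed by $\sigma$.
\end{prop}

\begin{proof}
Let $D$ be a fixed chamber. Set $w := \delta(D,C)$, so that also $\delta(D,\sigma C) = w$. By (B2) there is a gallery $C = C_0, C_1, \ldots , C_n = \sigma C$ with $\delta(C_{i-1},C_i) = s_i$. By (B1) we have $\delta(D,C_i) = \delta(D,C_{i-1})s_i^{\epsilon_i}$ with $\epsilon_i \in \{0,1\}$. It follows that $s_1^{\epsilon_1} \cdots s_n^{\epsilon_n} = 1$. A product of distinct simple reflections is reduced, so every $\epsilon_i$ is zero. Thus $\delta(D,C_i) = w$ for all $i$. The second assertion of (B1) then forces $\ell(ws_i) < \ell(w)$ for all $i$, which means that $w = w_0$.
\end{proof}

We keep the notation of Theorem~\ref{thm3}. Let $\mathbf{B}^{-}$ be the Borel subgroup containing $\mathbf{T}$ and opposite $\mathbf{B}$. Let $\mathbf{U}$ and $\mathbf{U}^{-}$ be the unipotent radicals of $\mathbf{B}$ and $\mathbf{B}^{-}$. We use the letters $G,T,B^{-},U,U^{-}$ for the groups of rational points. The chambers are the cosets $gB^{-}$, and $\delta(gB^{-},g'B^{-}) = w$ if and only if $g^{-1}g' \in B^{-}wB^{-}$. The standard apartment $\Sigma$ consists of the chambers $\dot{w}B^{-}$, where $\dot{w} \in G$ represents $w \in W$. Each of them is fixed by $T$. Since $G$ is transitive on chambers, it is enough to find one chamber opposite $\Sigma$.

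\begin{proof}[Proof of Theorem~\ref{thm3} (1)]
Over an algebraic closure of $\F_q$, multiplication identifies $\mathbf{U}$ with the product of its root subgroups. Conjugation by $t$ acts on the subgroup attached to $\alpha$ by the scalar $\alpha(t) \neq 1$. Hence the centralizer of $t$ in $U$ is trivial. The map
$$ U \longrightarrow U, \qquad u \longmapsto u^{-1}tut^{-1} $$
is therefore injective, and it is bijective because $U$ is finite.

For each $i$, the parabolic subgroup $B^{-} \sqcup B^{-}s_iB^{-}$ contains a root group of $U$. Choose a non-trivial element $u_i$ of this root group. As $U \cap B^{-} = \{1\}$, we have $u_i \in B^{-}s_iB^{-}$. The word $s_1 \cdots s_n$ is reduced, so $u_1 \cdots u_n \in B^{-}s_1 \cdots s_nB^{-}$.

Now choose $u \in U$ with $u^{-1}tut^{-1} = u_1 \cdots u_n$ and set $C := uB^{-}$. Then $u^{-1}tu \in B^{-}s_1 \cdots s_nB^{-}$, that is, $\delta(C,tC) = s_1 \cdots s_n$. By Proposition~\ref{propcox}, the chamber $C$ is opposite $\Sigma$.
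\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3} (2)]
Let $\mathfrak{t}, \mathfrak{u}, \mathfrak{b}^{-}$ be the Lie algebras over $\F_q$ of $\mathbf{T}, \mathbf{U}, \mathbf{B}^{-}$. As $\mathbf{G}$ is split and adjoint, $\mathfrak{t}$ is the space of homomorphisms from the root lattice to $\F_q$. The hypothesis thus provides $x \in \mathfrak{t}$ with $d\alpha(x) \neq 0$ for every root $\alpha$.

Fix parametrizations $y_{\alpha}$ of the root subgroups, and let $E_{\alpha}$ be the corresponding root vectors. For $u \in U$ we have $\Ad(u)x \in x + \mathfrak{u}$. Assume that $u = \prod_{\alpha>0} y_{\alpha}(c_{\alpha})$ is non-trivial, and let $\alpha$ have minimal height among the roots with $c_{\alpha} \neq 0$. The coefficient of $E_{\alpha}$ in $\Ad(u)x$ is $-c_{\alpha} \, d\alpha(x) \neq 0$. So $x$ has trivial stabilizer in $U$. Since $|U| = |\mathfrak{u}|$, the orbit of $x$ is all of $x + \mathfrak{u}$.

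Let $E$ be the sum of the $E_{\alpha}$ over the simple roots. Choose $u \in U$ with $\Ad(u^{-1})x = x+E$ and set $C := uB^{-}$. Given $w \in W$, let $v := \delta(C,\dot{w}B^{-})$ and write $u^{-1}\dot{w} = b\dot{v}b'$ with $b \in U^{-}$ and $b' \in B^{-}$. Then
$$ \Ad(b^{-1})(x+E) = \Ad(\dot{v}b'\dot{w}^{-1})x \in \Ad(\dot{v})\mathfrak{b}^{-} . $$
The operator $\Ad(b^{-1}) - 1$ strictly lowers heights, so the left hand side lies in $E + \mathfrak{b}^{-}$. Hence every simple root is a weight of $\Ad(\dot{v})\mathfrak{b}^{-}$. In other words $v^{-1}$ sends all simple roots to negative roots, and $v = w_0$.
\end{proof}

\begin{cor} \label{corexc}
The buildings of $F_4(q)$, $E_6(q)$, ${}^2E_6(q)$, $E_7(q)$ and $E_8(q)$ have Property (O) whenever $q \geq h$.
\end{cor}

\begin{proof}
In each case $h$ is also the Coxeter number of the absolute root system, so $0 < |\hgt(\alpha)| < h$ for every root $\alpha$. None of $12$, $18$ and $30$ is a prime power, so $q-1 \geq h$. Let $\zeta$ generate $\F_q^{\times}$. Since $\mathbf{G}$ is adjoint, there is a unique point $t$ of $\mathbf{T}$ at which all absolute simple roots take the value $\zeta$. The Galois group permutes these roots and fixes $\zeta$, so $t$ is rational. Finally $\alpha(t) = \zeta^{\hgt(\alpha)} \neq 1$ for every root $\alpha$, and Theorem~\ref{thm3} (1) applies.
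\end{proof}

\section{Generalized polygons}
\label{ranktwo}

Buildings of rank two are not classified and need not have automorphisms. For them we rely on counting.

A finite thick irreducible building of rank two is a generalized $m$-gon with $m \geq 3$. This is a bipartite graph of diameter $m$ and girth $2m$. Its chambers are the edges, its apartments are the cycles of length $2m$, and its Coxeter number is $m$. The vertices of the two types have constant valencies $a+1$ and $b+1$, where $a,b \geq 2$, and $a=b$ if $m$ is odd.

\begin{prop} \label{proppoly}
A finite thick generalized $m$-gon has Property (O) if
\begin{equation} \label{eqmoore}
 \frac{a^2}{a-1} \left( \Big(1 - \frac{1}{a}\Big)\Big(1 - \frac{1}{b}\Big) \right)^{m/2} > 1 .
\end{equation}
This inequality holds whenever $a \geq m$ and $b \geq m$.
\end{prop}

\begin{proof}
Fix a chamber $C$. By (B2), the graph $\Opp(C)$ has $(ab)^{m/2}$ edges. By (B3), at each vertex of $\Opp(C)$ exactly one edge of the polygon fails to be opposite $C$, namely the projection of $C$. The vertices of $\Opp(C)$ therefore have valency $a$ or $b$, according to their type.

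Fix a vertex $v$ of valency $a$ in $\Opp(C)$. The number of non-backtracking paths of length $m$ in $\Opp(C)$ starting at $v$ is
$$ \frac{a}{a-1} \big( (a-1)(b-1) \big)^{m/2} . $$
Their endpoints all have the same type, and the vertices of that type have valency $a$ (recall that $a=b$ when $m$ is odd). There are $(ab)^{m/2}/a$ such vertices. Inequality~\eqref{eqmoore} says that there are more paths than possible endpoints, so two distinct paths end at the same vertex. Their union contains a cycle of length at most $2m$. The girth being $2m$, this cycle is an apartment contained in $\Opp(C)$.

If $a,b \geq m \geq 3$, then $a^2/(a-1) > a+1 \geq 4$. The second factor in~\eqref{eqmoore} is at least $(1-1/m)^m \geq 1/4$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Assume $\thk(\Delta) > h$. The same inequality holds for each irreducible factor of $\Delta$, so we may take $\Delta$ irreducible, of rank $n$.

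If $n=1$, there are at least three chambers, and any two chambers other than $C$ form an apartment opposite $C$. If $n=2$, we apply Proposition~\ref{proppoly}. If $n \geq 3$, we go through the table following Theorem~\ref{thmTits}. The exceptional types are covered by Corollary~\ref{corexc}. For $A_n$ we have $q \geq n+1$. For $C_n$ and ${}^2A_{2n-1}$ we have $q \geq 2n$, and for ${}^2A_{2n}$ we have $q^2 \geq 2n$. For the orthogonal types we have $q \geq 2n-2 \geq n$, and hence $q \geq 2n-1$ if $q$ is odd. In all these cases Theorem~\ref{thm2} gives Property (O).

Finally, the building of $SL_{q+1}(\F_q)$ has thickness $q+1$ and Coxeter number $q+1$. By Proposition~\ref{propA}, none of its chambers is opposite an apartment.
\end{proof}

\section{The remaining buildings}
\label{conclu}

We close with what we know about the buildings of higher rank that fall between our necessary and sufficient conditions.

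By Corollary~\ref{cornec}, Property (O) requires $q \geq n$ for $E_n(q)$, and $q \geq 3$ for $F_4(q)$ and ${}^2E_6(q)$. In small characteristic, Theorem~\ref{thm3} (2) can go below the Coxeter number.

\begin{ex}
Let $\Lambda$ be the root lattice of type $E_8$. The quadratic form $v \mapsto (v,v)/2$ on $\Lambda/2\Lambda$ has Witt index four and takes the value $1$ on every root. The quotient of $\Lambda/2\Lambda$ by a maximal totally singular subspace is isomorphic to $(\F_{16},+)$, and no root maps to zero in it. Hence $E_8(16)$ has Property (O), although $h = 30$. By Lemma~\ref{lemres}, so does $E_7(16)$.
\end{ex}

The orthogonal buildings in odd characteristic are the only infinite family left open in rank at least three. The necessary condition $q \geq n$ is not sufficient for them: the building of $\Omega_6^{+}(3)$ is that of $SL_4(3)$, which does not have Property (O). In type $D_n$, the sufficient condition $q \geq 2n-1$ is the limit of the method of Section~\ref{classical}.

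\begin{prop}
In type $D_n$ with $q$ odd, an evaluation flag exists if and only if $q \geq 2n-1$.
\end{prop}

\begin{proof}
One direction is Proposition~\ref{propO}. Conversely, let $F$ be an evaluation flag. If $a_i = a_{-i}$, the forms $\phi_i$ and $\phi_{-i}$ are proportional on $F_{n-1}$. Then $F_{n-1}^{\perp}$ contains a vector $e_i + \lambda_i e_{-i}$ with $\lambda_i \neq 0$. These vectors are pairwise orthogonal, and they are not isotropic because $q$ is odd. Their span is non-degenerate, so it embeds in the two-dimensional space $F_{n-1}^{\perp}/F_{n-1}$. Thus $a_i = a_{-i}$ for at most two indices $i>0$, and the $a_j$ take at least $2n-2$ distinct values. Since $q$ is odd, $q \geq 2n-1$.
\end{proof}

Other flags can do better, at least in small rank.

\begin{ex}
Consider type $D_4$ over $\F_5$. Set $(m_1,m_2,m_3,m_4) := (1,0,0,1)$ and
$$ v_1 := \sum_{i=1}^{4} (e_i + i e_{-i}), \quad v_2 := \sum_{i=1}^{4} i(e_i + i e_{-i}), \quad v_3 := \sum_{i=1}^{4} m_i(e_i - i e_{-i}) . $$
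The sums $\sum i$, $\sum i^2$, $\sum i^3$ and $\sum i m_i^2$ vanish in $\F_5$, so these vectors span a totally singular subspace. Let $F_k$ be the span of $v_1, \ldots , v_k$. Condition~\eqref{eqadm} is clear for $k \leq 2$. For $k=3$ it says that no three of the points
$$ (1,\pm 1), \quad (2,0), \quad (3,0), \quad (4, \pm 1) $$
of $\F_5^2$ with distinct first coordinates are collinear. The line through $(2,0)$ and $(3,0)$ is $y=0$. The lines joining $(1,\pm 1)$ to $(4,\pm 1)$ are $y = \pm 1$ and $y = \pm x$. None of these five lines contains a third point of the list. Together with Theorem~\ref{thm2}, this shows that $\Omega_8^{+}(q)$ has Property (O) if and only if $q \geq 4$.
\end{ex}

\begin{Question}
Is it true that for every $\varepsilon>0$ and all sufficiently large $n$, no orthogonal building of rank $n$ over a field of odd order $q < (2-\varepsilon)n$ has Property (O)?
\end{Question}

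\begin{thebibliography}{99}

\bibitem{Abr} P. Abramenko, \textit{Twin buildings and applications to $S$-arithmetic groups}, Lecture Notes in Mathematics 1641, Springer, 1996.

\bibitem{AB} P. Abramenko and K. S. Brown, \textit{Buildings: theory and applications}, Graduate Texts in Mathematics 248, Springer, 2008.

\bibitem{BGW} A. V. Borovik, I. M. Gelfand and N. White, \textit{Coxeter matroids}, Progress in Mathematics 216, Birkh\"auser, 2003.

\bibitem{DPS} F. De Mari, C. Procesi and M. A. Shayman, \textit{Hessenberg varieties}, Trans. Amer. Math. Soc. 332 (1992), 529--534.

\bibitem{GS} I. M. Gelfand and V. V. Serganova, \textit{Combinatorial geometries and torus strata on homogeneous compact manifolds}, Russian Math. Surveys 42 (1987), no. 2, 133--168.

\bibitem{Kos} B. Kostant, \textit{The solution to a generalized Toda lattice and representation theory}, Adv. Math. 34 (1979), 195--338.

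\bibitem{Lus} G. Lusztig, \textit{Coxeter orbits and eigenspaces of Frobenius}, Invent. Math. 38 (1976), 101--159.

\bibitem{RS} I. S. Reed and G. Solomon, \textit{Polynomial codes over certain finite fields}, J. Soc. Indust. Appl. Math. 8 (1960), 300--304.

\bibitem{Schesler} E. Schesler, \textit{The $\Sigma$-invariants of $S$-arithmetic subgroups of Borel groups}, arXiv:2203.10132.

\bibitem{Schreve} K. Schreve, \textit{Action dimension of lattices in Euclidean buildings}, arXiv:1703.00616.

\bibitem{Tits} J. Tits, \textit{Buildings of spherical type and finite BN-pairs}, Lecture Notes in Mathematics 386, Springer, 1974.

\end{thebibliography}

\end{document}
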